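# The KO-ring of a toric space with even cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahri and Bendersky proved that the Adams spectral sequence for the $ko$-homology of a quasitoric manifold collapses. They obtained the same result for singular toric varieties with even mod 2 cohomology in real dimension less than 12. We prove the collapse for all toric varieties with even mod 2 cohomology, with no restriction on dimension or singularities and no compactness assumption. We then determine the ring $KO^*(X)$ by generators and relations, for these varieties and for all quasitoric manifolds.

## 1. Previous results

We write "quasitoric manifold" for the toric manifolds of Davis and Januszkiewicz. The best results that I know are the following.

* **Collapse.** Bahri and Bendersky [BB] treat quasitoric manifolds, using Poincaré duality. They treat singular toric varieties with even mod 2 cohomology only below real dimension 12, where there is no room for a differential. Weighted projective spaces were studied by Nishimura and Yosimura [NY].
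* **Groups.** Using [BB], Cai, Choi and Park [CCP] express the groups $KO^i(X)$ of a quasitoric manifold through the cohomology of full subcomplexes of its nerve. Their result is additive.
* **Rings.** Astey et al. [A+] determine the ring $KO^*(X)$ for quasitoric manifolds whose reduced $Sq^2$-homology vanishes. Projective spaces and certain families of Bott towers are also known [Fu, CR].

The related algebraic computations [LP, LLX] concern cellular $\mathbb A^1$-homology and Chow–Witt rings of smooth toric varieties.

Theorem A below removes the dimension bound of [BB] and extends the formula of [CCP] to singular spaces. Theorems B and C determine the multiplication with no hypothesis on $Sq^2$-homology. They are new already for smooth projective toric varieties. The proofs do not use the collapse theorem of [BB].

## 2. Statement of results

Cohomology has coefficients in $\mathbb F_2$ unless stated otherwise. Write
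$$K^*=\mathbb Z[v^{\pm1}],\qquad KO^*=\mathbb Z[\eta,\alpha,\gamma^{\pm1}]/(2\eta,\eta^3,\eta\alpha,\alpha^2-4\gamma).$$
Complexification, realification and conjugation are denoted by $c$, $r$ and $u\mapsto\bar u$. Thus $\bar v=-v$, $cr(u)=u+\bar u$ and $x\,r(u)=r(c(x)u)$. We identify $K^{2p}(X)/2$ with $K^0(X)/2$ using $v$. Let $G=\{1,\tau\}$ be the group of order two.

### Toric spaces

Let $T$ be a compact torus of rank $n$ with character lattice $M$. Let $Q$ be a finite simplicial complex with ordered vertices. Assign to each simplex $I$ a closed connected subgroup $T_I\subset T$, with $T_J\subset T_I$ whenever $I\subset J$. Put
$$X=(T\times Q)/\sim,$$
where $(g,q)\sim(g',q)$ if $q$ is interior to $I$ and $g^{-1}g'\in T_I$. We call $X$ an **even toric space** if $X^T$ is finite and $H^{\rm odd}(X;\mathbb F_2)=0$.

Every quasitoric manifold is an even toric space, with $Q$ the barycentric subdivision of its polytope.

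Every complex toric variety is homotopy equivalent to a space $X$ as above [Fr]. Here $Q$ is the order complex of the fan, including the zero cone, and $T_I$ is the subtorus spanned by the smallest cone in the chain $I$. The fixed set is finite. So our results apply to **every toric variety with even mod 2 cohomology**. See [BSS] for many singular examples.

Let $M_I\subset M$ be the lattice of characters trivial on $T_I$. Put $\Omega=\frac12M/M\cong\mathbb F_2^n$, and let $\Omega_I\subset\Omega$ be the image of $\frac12M_I$. For $\omega\in\Omega$ define
$$Q_\omega=\{I:\omega\notin\Omega_I\},\qquad V_\omega=C^*(Q,Q_\omega;\mathbb F_2).$$
Since $Q_{\omega+\omega'}\subset Q_\omega\cup Q_{\omega'}$, the cup product maps $V_\omega\otimes V_{\omega'}$ to $V_{\omega+\omega'}$. Hence $V=\bigoplus_\omega V_\omega$ is a differential graded algebra, with cohomology ring
$$\mathcal W^*=\bigoplus_{\omega\in\Omega}H^*(Q,Q_\omega).$$
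For a quasitoric manifold with characteristic function $\lambda$, the space $Q_\omega$ is the union of the facets on which $\langle2\omega,\lambda\rangle$ is odd. A similar ring, with 2 inverted, occurs in the cohomology of real toric spaces [CP].

**Theorem A.** *Let $X$ be an even toric space.*

1. *The $Sq^2$-homology of $H^*(X)$ in degree $2p$ is isomorphic to $\mathcal W^p$.*
2. *Localized at 2, $ko\wedge X_+$ is a wedge of even suspensions of $ko$ and $ku$, with $\dim\mathcal W^p$ copies of $\Sigma^{2p}ko$. In particular, the Adams spectral sequence for $ko_*(X)$ collapses at $E_2$.*

Finiteness of $X^T$ cannot be omitted. For trivial $T$, one could otherwise take $Q$ to be a two-cell complex attached by an element of $\pi_9^s$ that is nonzero in $\pi_9ko$.

### The Witt ring

Put $W^i(X)=KO^{2i}(X)/\operatorname{im}r$, and let $W^*(X)=\bigoplus_{i\in\mathbb Z/4}W^i(X)$ be the Witt ring. For an $\mathbb F_2[G]$-module $B$, put $\widehat H(B)=\ker(1+\tau)/\operatorname{im}(1+\tau)$. Lemma 3 gives an explicit isomorphism
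$$\kappa:\widehat H(K^0(X)/2)\longrightarrow\mathcal W^*,$$
where $\tau$ acts by conjugation. Let $Sq=\sum Sq^i$ act on each summand $H^*(Q,Q_\omega)$.

**Theorem B.** *For an even toric space $X$, the map $Sq^{-1}\kappa c$ is an isomorphism of $\mathbb Z/4$-graded rings $W^*(X)\cong\mathcal W^*$. A class $\xi\in K^{2i}(X)$ lies in the image of $c$ if and only if*
$$\bar\xi=\xi\quad\text{and}\quad Sq^{-1}\kappa(\xi)\in\bigoplus_{p\equiv i\ (4)}\mathcal W^p .$$

### The full ring

The Witt ring and complexification both miss multiples of $\eta^2$. The following cochain construction supplies this part of each product.

Put $S_I=\frac12M/M_I$, with $\tau$ acting by $-1$. Its fixed subgroup $\frac12M_I/M_I$ is identified with $\Omega_I$. For $\omega\in\Omega_I$, write $[\omega]\in\mathbb Z[S_I]$ for the corresponding group element.

Let $R$ be the localization of $\mathbb Z[M]$ at the maximal ideal $\mathfrak m$ generated by 2 and the augmentation ideal. Define a coefficient system on $Q$, and two rings, by
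$$\mathcal R(I)=R\otimes_{\mathbb Z[M]}\mathbb Z[S_I],\qquad \widetilde A=H^0(Q;\mathcal R),\qquad F=\widetilde A/2 .$$
Thus $\widetilde A$ is a localized ring of piecewise Laurent polynomials with half-integral exponents. Lemma 2 gives a surjection $\rho:\widetilde A\to K^0(X)_{(2)}$, which sets all global monomials equal to 1.

Let $\mathcal C$ be the total complex of the double Čech complex
$$\mathcal C^{i,j}=\bigoplus_{\dim I=i,\ \dim J=j,\ I\cup J\in Q}\mathcal R(I\cup J)/2 .$$
It has differential $\delta$, the Alexander–Whitney product in both variables, and the ring involution $(\tau z)(I,J)=\tau(z(J,I))$. Put $D=\delta+1+\tau$. By Lemma 2, $(\mathcal C,\delta)$ is a resolution of $F\subset\mathcal C^0$.

**Reduction procedure.** If $z\in\mathcal C$ and $Dz\in F$, then $z=g+Dh$ for some $g\in F$ and $h\in\mathcal C$. Indeed, the top component of $z$ is a $\delta$-cocycle. If its degree is positive, write it as $\delta y$, replace $z$ by $z+Dy$, and repeat.

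Define $\mu:V_\omega\otimes V_\omega\to\mathcal C$ and $N$ by
$$\mu(w\otimes w')(I,J)=w(I)\,w'(J)\,[\omega],\qquad N(w)=\mu(w\otimes w).$$
The resulting map $\bigoplus_\omega V_\omega\otimes V_\omega\to\mathcal C$ is a map of differential graded algebras. It is equivariant when $\tau$ switches the tensor factors.

Choose cocycles $w_a\in V_{\omega_a}^{p_a}$ representing an ordered basis of $\mathcal W^*$. By the reduction procedure, write
$$N(w_a)=f_a+Dh_a,\qquad f_a\in F^G. \tag{1}$$
For each pair $a,b$, write in $V_{\omega_a+\omega_b}^{p_a+p_b}$
$$w_aw_b=s_{ab}+\delta y_{ab},\qquad s_{ab}=\sum_{d\in\Gamma(a,b)}w_d .$$
Sums over $d$ or $d'$ below run over $\Gamma(a,b)$. Set
$$\varepsilon_{ab}=\sum_{d<d'}w_d\otimes w_{d'}+y_{ab}\otimes w_aw_b+s_{ab}\otimes y_{ab}+y_{ab}\otimes y_{ab},$$
$$z_{ab}=h_af_b+N(w_a)h_b+\mu(\varepsilon_{ab})+\sum_dh_d. \tag{2}$$
Expanding gives $D\varepsilon_{ab}=w_aw_b\otimes w_aw_b+\sum_d w_d\otimes w_d$. Hence $Dz_{ab}=f_af_b+\sum_df_d\in F$. Use the reduction procedure once more to find
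$$g_{ab}\in F\quad\text{with}\quad z_{ab}\equiv g_{ab}\pmod{D\mathcal C}. \tag{3}$$

**Theorem C.** *Let $X$ be an even toric space. The classes $\rho(f_a),\rho(g_{ab})\in K^0(X)/2$ have lifts $\xi_a\in K^{2p_a}(X)$ and $u_{ab}\in K^{2p_a+2p_b}(X)$ satisfying*
$$\bar\xi_a=\xi_a,\qquad \xi_a\xi_b=\sum_d\xi_d+u_{ab}+\bar u_{ab}. \tag{4}$$
*For any such lifts there are classes $x_a\in KO^{2p_a}(X)$ with $c(x_a)=\xi_a$ that give the following presentation.*

*As a $KO^*$-module, $KO^*(X)$ is the quotient of $\bigoplus_aKO^*x_a\oplus K^*(X)$, with $u\in K^*(X)$ representing $r(u)$, by the relations*
$$r(\bar u)=r(u),\quad r(\xi_a)=2x_a,\quad r(v\xi_a)=\eta^2x_a,\quad r(v^2\xi_a)=\alpha x_a,\quad r(v^3\xi_a)=0 .$$
*The multiplication is*
$$r(u)r(u')=r\big(u(u'+\bar u')\big),\qquad x_a\,r(u)=r(\xi_au),\qquad x_ax_b=\sum_dx_d+r(u_{ab}).$$

Thus $KO^*(X)$ is computed from the ring $K^*(X)$ with its conjugation, the map $\rho$, and the cochains (1)–(3). Solving (4) reduces to a finite linear system over $\mathbb F_2$; see Section 7.

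## 3. Equivariant cohomology and $Sq^2$

From now on $X$ is an even toric space. Identify $\Lambda=H^*(BT)$ with $\operatorname{Sym}(\Omega)$, where $\Omega\cong M/2M$ lies in degree two. Put $\mathcal H(I)=H^*(BT_I)=\Lambda/(\Omega_I)$. By evenness, $H_T^*(X)$ is free over $\Lambda$, and $H_T^*(X)\otimes_\Lambda\mathbb F_2=H^*(X)$.

The next lemma adapts Atiyah's depth argument [At2]; compare [FP, Fr].

**Lemma 1.** *$H^p(Q;\mathcal H)=0$ for $p>0$, and $H^0(Q;\mathcal H)=H_T^*(X)$.*

*Proof.* For a subspace $L\subset\Omega$, let $Q^L=\{I:\Omega_I\subset L\}$ and $Q^{<L}=\{I:\Omega_I\subsetneq L\}$. The preimage $X^L$ of $Q^L$ is the fixed set of the elementary abelian 2-subgroup of $T$ annihilated by $L$. Smith's inequality gives
$$\dim H^*(X^L)\le\dim H^*(X)=\chi(X)=\chi(X^T)=\chi(X^L).$$
Hence $X^L$ is again an even toric space.

Let $Q^{(i)}=\{I:\dim\Omega_I\le i\}$, with preimage $X^{(i)}$. On $Q^{(i)}\setminus Q^{(i-1)}$ the isotropy group is locally constant, because nested tori of equal dimension coincide. Over each component, $X$ is therefore a product with an orbit. Consequently
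$$C_i:=H_T^*(X^{(i)},X^{(i-1)})=\bigoplus_{\dim L=i}H^*(Q^L,Q^{<L})\otimes\Lambda/(L). \tag{5}$$
This module is zero or Cohen–Macaulay of dimension $n-i$. So $B_i=H_T^*(X,X^{(i-1)})$ has Krull dimension at most $n-i$.

We show inductively that $\operatorname{depth}B_i\ge n-i$. This holds for the free module $B_0$. If it holds for $i$, then $B_i$ has no nonzero submodule of dimension less than $n-i$. Thus $B_{i+1}\to B_i$ vanishes, and
$$0\to B_i\to C_i\to B_{i+1}\to0$$
is exact. The depth lemma gives the claim for $i+1$. Splicing these sequences gives an exact sequence
$$0\to H_T^*(X)\to C_0\to C_1\to\dots\to C_n\to0, \tag{6}$$
in which each $C_i\to C_{i+1}$ has degree one.

Next, $H^*(Q^L,Q^{<L})$ is concentrated in degree $i=\dim L$. For $i=0$ this is the finiteness of $X^T$. For $i>0$, apply (6) to $X^L$. It shows that $C_{i-1}(X^L)\to C_i(X^L)$ is onto. By induction the source is generated in degree $i-1$. The target is therefore generated in degree $i$, and (5) gives the assertion.

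Now filter $C^*(Q;\mathcal H)$ by the $Q^{(i)}$. By this concentration, its cohomology is computed by a complex with terms (5). The differential is $\Lambda$-linear. On the generators $H^i(Q^{(i)},Q^{(i-1)})$ it is the connecting map of the triple $(Q^{(i+1)},Q^{(i)},Q^{(i-1)})$. The same description holds for (6), so the two complexes agree. This proves the vanishing.

Finally, the skeletal spectral sequence $H^*(Q;\mathcal H)\Rightarrow H^*_T(X)$ identifies $H^0$. ∎

**Proof of Theorem A(1).** On the evenly graded rings in question, $Sq^2$ is a derivation of square zero. Hence $d_\omega=Sq^2+\omega$ is a differential for each $\omega\in\Omega$.

On $\mathbb F_2[x]$, the differential $Sq^2$ has homology $\mathbb F_2$ in degree zero, while $Sq^2+x$ is acyclic. By the Künneth formula, $(\mathcal H(I),d_\omega)$ has homology $\mathbb F_2$ in degree zero if $\omega\in\Omega_I$, and is acyclic otherwise. The double complex $C^*(Q;\mathcal H)$ and Lemma 1 now give
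$$H^{2p}(H_T^*(X),d_\omega)\cong H^p(Q,Q_\omega). \tag{7}$$

Choose a basis $\chi_1,\dots,\chi_n$ of $\Omega$, and put $H_j=H_T^*(X)/(\chi_1,\dots,\chi_j)$. There are exact sequences of complexes
$$0\to(H_{j-1},d_{\omega+\chi_j})\xrightarrow{\ \chi_j\ }(H_{j-1},d_\omega)\to(H_j,d_\omega)\to0 .$$
The first map is zero on homology, since $d_{\omega+\chi_j}y=0$ implies $\chi_jy=d_\omega y$. Hence
$$H^{2p}(H_j,d_\omega)\cong H^{2p}(H_{j-1},d_\omega)\oplus H^{2p}(H_{j-1},d_{\omega+\chi_j}).$$
Iterate this from $(H_n,d_0)=(H^*(X),Sq^2)$ and apply (7). ∎

## 4. Complex K-theory and conjugation

The groups $H^*(X;\mathbb Z_{(2)})$ are free and lie in even degrees. So $K^*(X)$ has no 2-torsion, and $K^1(X)_{(2)}=0$.

Let $m_1,\dots,m_n$ be a basis of $M$, and let $\zeta_j\in\mathbb Z[\frac12M]$ be the monomial with exponent $m_j/2$. Put $A=K_T^0(X)_{\mathfrak m}$.

**Lemma 2.**

1. *$H^p(Q;\mathcal R)=0$ for $p>0$, and $\widetilde A=A\otimes_{\mathbb Z[M]}\mathbb Z[\frac12M]$.*
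2. *The sequence $\zeta_1^2-1,\dots,\zeta_n^2-1$ is regular on $A$, with quotient $K^0(X)_{(2)}$. Hence $\widetilde A/(\zeta_1-1,\dots,\zeta_n-1)=K^0(X)_{(2)}$. This defines $\rho$.*
3. *$(\mathcal C,\delta)$ is a resolution of $F$.*

*Proof.* (1) Put $\mathcal R_0(I)=\mathbb Z[M/M_I]_{\mathfrak m}$. Its $\mathfrak m$-adic associated graded ring is $\mathcal H(I)[t_0]$, naturally in $I$, where $t_0$ is the class of 2. By Lemma 1, the associated graded complex of $C^*(Q;\mathcal R_0)$ is exact in positive degrees. So is its completion. The terms are finitely generated over the Noetherian local ring $R$, so faithful flatness of completion gives $H^{>0}(Q;\mathcal R_0)=0$.

The skeletal spectral sequence for equivariant K-theory [Se] then gives $H^0(Q;\mathcal R_0)=A$. Finally, $\mathcal R$ is obtained from $\mathcal R_0$ by the free extension $\mathbb Z[M]\subset\mathbb Z[\frac12M]$.

(2) Let $Y_j$ be the product of $X$ with the unit circles of the characters $m_1,\dots,m_j$. Then $Y_n=X\times T$, so $K_T^*(Y_n)_{\mathfrak m}=K^*(X)_{(2)}$.

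Suppose that $K^1_T(Y_j)_{\mathfrak m}=0$. The Gysin sequence shows that $\zeta_j^2-1$ is surjective on $K^1_T(Y_{j-1})_{\mathfrak m}$. This finitely generated module vanishes by Nakayama's lemma. By descending induction all the odd groups vanish. The Gysin sequences are therefore short exact, which is the assertion.

(3) For fixed $I$, the complex $\bigoplus_J\mathcal R(I\cup J)/2$ resolves $\mathcal R(I)/2$; coning with a vertex of $I$ gives a contraction. So $\mathcal C$ computes $H^*(Q;\mathcal R/2)$. Now use (1) and the fact that $\mathcal R$ is torsion free. ∎

**Lemma 3.** *The map $\rho$ and the inclusions $\mathbb F_2[\Omega_I]\subset\mathcal R(I)/2$ induce isomorphisms*
$$\widehat H(K^0(X)/2)\xleftarrow{\ \cong\ }\widehat H(F)\xleftarrow{\ \cong\ }\mathcal W^* .$$
We define $\kappa$ to be the inverse of their composite.

*Proof.* Put $\widetilde A_j=\widetilde A/(\zeta_1-1,\dots,\zeta_j-1)$. By Lemma 2, multiplication by $\zeta_j^2-1$, and hence by $\zeta_j-1$, is injective on $\widetilde A_{j-1}$. The kernel of $\widetilde A_{j-1}\to\widetilde A_j$ is therefore a copy of $\widetilde A_{j-1}$ with the involution $u\mapsto-\zeta_j^{-1}\bar u$.

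The module $\widetilde A_{j-1}$ is graded by the parity of the exponent of $\zeta_j$, and this involution exchanges the two summands. So the kernel is an induced $G$-module and has zero Tate cohomology. Thus $\rho$ is an isomorphism on Tate cohomology. Its source and target are torsion free, so the same holds modulo 2 by the five lemma.

For the second map, note that the permutation module $\mathbb F_2[S_I]$ has $\widehat H(\mathbb F_2[S_I])=\mathbb F_2[\Omega_I]$. Localization at $\mathfrak m$ amounts to inverting the invariant elements $s\bar s$ with $s\notin\mathfrak m$. Each is an odd integer plus an element $u+\bar u$, and so acts as the identity on $\widehat H$. Hence $\widehat H(\mathcal R(I)/2)=\mathbb F_2[\Omega_I]$.

The complex $V$ is the cochain complex of the system $I\mapsto\mathbb F_2[\Omega_I]$. Filtering by cochain degree shows that
$$(V,\delta)\to\big(C^*(Q;\mathcal R/2),\ \delta+1+\tau\big)$$
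is a homology isomorphism. By Lemma 2(1), the target has homology $\widehat H(F)$. ∎

## 5. The collapse

Put $\widehat K^{2i}=\{\xi\in K^{2i}(X):\bar\xi=\xi\}/\{u+\bar u\}$. The following lemma is due to Bousfield [Bo]. Zibrowius [Z] used it to compute Witt rings of flag varieties. We include the proof because we need it 2-locally.

**Lemma 4.** *There are isomorphisms*
$$\eta:W^i(X)\to KO^{2i-1}(X)_{(2)},\qquad (c,v^2c):W^i(X)\oplus W^{i+2}(X)\to\widehat K^{2i}.$$

*Proof.* The groups $W^i$ and $\widehat K^{2i}$ are killed by 2, so we may localize at 2. In the Bott sequence
$$KO^{j+1}(X)\xrightarrow{\eta}KO^j(X)\xrightarrow{c}K^j(X)\xrightarrow{rv^{-1}}KO^{j+2}(X)\xrightarrow{\eta}KO^{j+1}(X)$$
the odd $K$-groups vanish. This gives the first isomorphism. It also shows that $\eta^2$ identifies $W^{i+1}$ with the kernel of $c$ on $KO^{2i}(X)$. Since $\eta^2=r(v)$, this kernel lies in $\operatorname{im}r$. Therefore $c:W^i\to\widehat K^{2i}$ is injective.

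If $\bar\xi=\xi\in K^{2i}(X)$, then $cr(v^{-1}\xi)=0$. So $r(v^{-1}\xi)=\eta^2y$ for a unique $y\in W^{i+2}$. The map $\xi\mapsto y$ has kernel $\operatorname{im}c$, and it sends $v^2c(y)$ to $y$. ∎

Since $K^*(X)$ has no 2-torsion, the long exact Tate cohomology sequence gives
$$0\to\widehat K^{2i}\to\widehat H(K^0(X)/2)\to\widehat K^{2i+2}\to0. \tag{8}$$
Combining this with Lemmas 3 and 4, we obtain
$$\sum_{i\in\mathbb Z/4}\dim KO^{2i-1}(X)_{(2)}=\dim W^*(X)=\dim\mathcal W^*. \tag{9}$$

**Proof of Theorem A(2).** Work 2-locally. In the Atiyah–Hirzebruch spectral sequence for $KO^*(X)$, odd total degrees occur only in the rows $q\equiv-1\pmod 8$. The differentials $d_2$ into and out of these rows are $Sq^2$, preceded in the first case by reduction mod 2 [Fu]. So at $E_3$ each such row is the $Sq^2$-homology of $X$.

By Theorem A(1) and (9), these rows have the same total dimension at $E_3$ and at $E_\infty$. Every differential has its source or its target in odd total degree. Hence $E_3=E_\infty$.

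Choose a homogeneous basis $\{y_i,z_j,Sq^2z_j\}$ of $H^*(X)$ with $Sq^2y_i=0$. A lift of $y_i$ to $H^*(X;\mathbb Z_{(2)})$ is a permanent cycle in row zero. It is therefore represented by a map $X/X_{|y_i|-1}\to\Sigma^{|y_i|}KO$, where $X_k$ is the $k$-skeleton. By connectivity this map lifts to $\Sigma^{|y_i|}ko$. Each $z_j$ lifts to $ku^*(X)$, by evenness.

Extending these classes $ko$-linearly gives
$$ko\wedge X_+\longrightarrow\bigvee_i\Sigma^{|y_i|}ko\ \vee\ \bigvee_j\Sigma^{|z_j|}ku. \tag{10}$$
Let $\mathcal A$ be the Steenrod algebra. The source has cohomology $\mathcal A\otimes_{\mathcal A(1)}H^*(X)$. This module is generated by the classes $1\otimes y_i$ and $1\otimes z_j$, which are the images of the bottom classes of the target. So (10) is onto in cohomology.

Since $ku\simeq ko\wedge C\eta$, both sides have the same Poincaré series. Thus (10) is a mod 2 cohomology isomorphism of connective spectra of finite type, and hence a 2-local equivalence. The Adams spectral sequences of $ko$ and $ku$ collapse at $E_2$. ∎

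## 6. Constructing the generators

**Proposition 5.** *There are $x_a\in KO^{2p_a}(X)$ and $u_{ab}\in K^{2p_a+2p_b}(X)$ such that*
$$c(x_a)\equiv\rho(f_a),\quad u_{ab}\equiv\rho(g_{ab})\pmod 2,\qquad x_ax_b=\sum_dx_d+r(u_{ab}).$$

We work with spectra with $G$-action, and use the norm cofibre sequence $E_{hG}\to E^{hG}\to E^{tG}$. Complexes are regarded as Eilenberg–MacLane spectra. A point or path in a spectrum means one in its infinite loop space. We use the following published results.

**(a)** [At1] For the conjugation action, $KU^{hG}=KO$, and the transfer is $r$. The Bott class refines to an invertible equivariant class $S^{1+\sigma}\to KU$, where $\sigma$ is the sign representation.

**(b)** [NS, §§I.3, III.1, III.3, IV.1] The transformation $(-)^{hG}\to(-)^{tG}$ is lax symmetric monoidal. For $\mathbb F_2$-modules $Z$, the Tate diagonal gives a lax symmetric monoidal transformation
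$$\Delta:Z\to(Z\otimes_{\mathbb F_2} Z)^{tG}$$
of exact functors to spectra. For $Z=\mathbb F_2$ it is the Tate-valued Frobenius $\varphi:\mathbb F_2\to\mathbb F_2^{tG}$. On the cohomology of a space, $\varphi$ induces $\sum_i Sq^i\,t^{-i}$, where $t$ generates $H^1(BG)$.

**(c)** (Mahowald; see [ACB].) The $\mathbb E_2$-ring $H\mathbb F_2$ is the Thom spectrum of the double loop map on $\Omega^2S^3$ extending the class $-1\in\pi_1BGL_1(\mathbb S)$. Consequently, $\mathbb E_2$-maps from $H\mathbb F_2$ to an $\mathbb E_\infty$-ring $B$ correspond to nullhomotopies of $-1:S^1\to BGL_1B$. Such maps exist if $2=0$ in $\pi_0B$. Their homotopy classes then form a torsor under $\pi_1B$.

**Lemma 6.** *There is an $\mathbb E_2$-map $\psi:\mathbb F_2\to ku^{tG}$ whose composite with $ku^{tG}\to\mathbb F_2^{tG}$ is homotopic to $\varphi$ as an $\mathbb E_2$-map.*

*Proof.* The cofibre of $ku\to KU$ has homotopy in degrees at most $-2$. So $\pi_0ku^{hG}=\pi_0KO=\mathbb Z$, and the transfer of 1 is 2. Hence $2=0$ in $\pi_0ku^{tG}$, and $\psi$ exists by (c).

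Since $\pi_1\mathbb F_2^{tG}=\mathbb F_2$, there are exactly two classes of $\mathbb E_2$-maps $\mathbb F_2\to\mathbb F_2^{tG}$. The canonical map and $\varphi$ send the generator $x\in H^1(\mathbb RP^2)$ to $x$ and to $x+x^2t^{-1}$ respectively. So they represent the two classes.

Our composite factors through $\mathbb Z^{tG}$. Its value on $x$, multiplied by $t^{2k}$ for large $k$, is therefore the reduction of an integral class on $\mathbb RP^2\times BG$. Since $Sq^1(xt^{2k})\ne0$, the composite is not the canonical map. ∎

**Proof of Proposition 5.** The assertion depends only on the classes of the $x_a$ in the ring $KO^*(X)/r(2K^*(X))$. This ring is killed by 4, so we may localize at 2.

*Step 1: a connective model.* The torus $\widetilde T$ with character lattice $\frac12M$ acts on $X$ through $T$. Its isotropy group over $I$ has character group $S_I$. The connective K-theory of the representations of that group is the group ring $ku[S_I]$, naturally in $I$. Here $G$ acts by conjugation on $ku$ and by $-1$ on $S_I$. Put
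$$E=\operatorname{holim}_I\,ku[S_I]_{\mathfrak m}.$$
This is a finite homotopy limit of $\mathbb E_\infty$-rings with $G$-action. By Lemma 2, $\pi_*E=\widetilde A[v]$. In particular, $E$ is connective.

The space $X$ is the homotopy colimit of the orbits $T/T_I$. So $E[v^{-1}]$ is the localized $\widetilde T$-equivariant K-theory spectrum of $X$. Forgetting the torus action gives an equivariant ring map $E\to KU^X$ inducing $\rho$. The map $ku\to\mathbb F_2$ gives an equivariant ring map $E\to F$.

Put $\mathbb L=S^{1-\sigma}$ and $E_p=\mathbb L^{\wedge p}\wedge E$ for $p\ge0$. Concatenation makes the $E_p$ a graded associative ring spectrum. There are three equivariant maps out of $\mathbb L$:

* the inverse Bott class $\mathbb L\to\Sigma^2KU$;
* the mod 2 orientation $\mathbb L\to H\mathbb F_2$;
* the Euler map $\mathbb L\to S^1$.

Their powers give multiplicative families
$$E_p\to\Sigma^{2p}KU^X,\qquad E_p\to F,\qquad E_p\to\Sigma^pE .$$
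The Euler map has induced cofibre, so the third family gives equivalences $E_p^{tG}\simeq\Sigma^pE^{tG}$.

*Step 2: Tate classes.* We have $V=\operatorname{holim}_I\mathbb F_2[\Omega_I]$. The map $\psi$ and the inclusions $\Omega_I=S_I^G\subset S_I$ give a ring map
$$\theta:V\to\operatorname{holim}_I\,ku^{tG}[\Omega_I]\to E^{tG}.$$
Hence we have a multiplicative family $\theta_p:\Sigma^pV\to E_p^{tG}$.

We claim that the composite of $\theta$ with $E^{tG}\to F^{tG}$ agrees, as a map of associative ring spectra, with
$$V\xrightarrow{\ \Delta\ }\Big(\bigoplus_\omega V_\omega\otimes V_\omega\Big)^{tG}\xrightarrow{\ \mu\ }\mathcal C^{tG}\simeq F^{tG}. \tag{11}$$

By Lemma 6, the composite is the homotopy limit of the maps that apply $\varphi$ to the coefficients of $\mathbb F_2[\Omega_I]$ and then include $\Omega_I$ in $S_I$. Applying $\varphi$ to the coefficients is the same as applying $\Delta$, weight by weight, to the $\Omega$-graded algebra $\mathbb F_2[\Omega_I]$. By naturality of $\Delta$, it remains to check that $\mu$ models the equivariant ring map to $F$ induced by the maps $[\omega]\otimes[\omega]\mapsto[\omega]$ at each $I$.

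For this, form $V$, $\mathcal C$ and $\mu$ also on the open star of each simplex $I$. That is, use the indices $J$, or $(J,J')$, whose union with $I$ is a simplex, with coefficients at that union. This gives strict diagrams of differential graded algebras, namely the usual Čech resolutions of the coefficient systems. The inclusions of the coefficient systems are multiplicative and equivariant. They are quasi-isomorphisms, by coning with a vertex of $I$. On these resolutions $\mu$ strictly extends the stated maps. This proves the claim.

*Step 3: cochain representatives.* For a bounded complex $B$ of $\mathbb F_2[G]$-modules, we use the standard models $B^{hG}=B[t]$ and $B^{tG}=B[t^{\pm1}]$. The differential is $\delta+t(1+\tau)$, and products are given by
$$(zt^i)(z't^j)=z\,\tau^i(z')\,t^{i+j}.$$
In a fixed total degree the powers of $t$ are determined, so we omit them. The differential is then $D$.

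The Euler map and the orientation turn $\Delta$ into natural maps
$$\Delta_p:\Sigma^pZ\to\Sigma^p(Z\otimes Z)^{tG}\simeq(\mathbb L^{\wedge p}\wedge (Z\otimes Z))^{tG}\to(Z\otimes Z)^{tG}.$$
These are associatively compatible with tensor products. By Step 2, the image of $\theta_p$ in $F^{tG}$ is $\mu\Delta_p$ on each $V_\omega$.

For a cocycle $w\in Z^p$ we define a path $\ell(w)$ from $\Delta_p(w)$ to $w\otimes w$ as follows. For the generator of $\mathbb F_2[-1]$, both points represent the nonzero element of $\pi_0=\mathbb F_2$; choose a path between them. For the generator of $\mathbb F_2[-p]=\mathbb F_2[-1]^{\otimes p}$, take the $p$-th power of this path, using the unit path if $p=0$. In general, push forward along the chain map $w:\mathbb F_2[-p]\to Z$.

By construction, these paths are natural for chain maps and compatible with tensor products, up to homotopy relative to their ends. We use them to identify the image of $\theta_p(w)$ with $N(w)$, for every cocycle $w\in V^p_\omega$. Omitting the subscript on $\theta$, we have two facts.

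**(i)** *The multiplicativity path from $\theta(w_a)\theta(w_b)$ to $\theta(w_aw_b)$ maps to the constant path at $N(w_a)N(w_b)=N(w_aw_b)$.*

This follows from (11), the two properties of $\ell$, and strict multiplicativity of $\mu$.

**(ii)** *The path from $\theta(w_aw_b)$ to $\sum_d\theta(w_d)$ given by $y_{ab}$ and additivity maps to $\mu(\varepsilon_{ab})$.*

By naturality, it suffices to prove the corresponding statement for $\Delta_p$ in the universal complex $U$. This complex has basis $w,w_d$ in degree $p=p_a+p_b$ and $y$ in degree $p-1$, with $\delta y=w+\sum_d w_d$. The two paths differ by an element of $\pi_1(U\otimes U)^{tG}$.

Let $q_d:U\to\mathbb F_2[-p]$ send $w$ and $w_d$ to the generator, and the other basis elements to zero. Together the $q_d$ give a quasi-isomorphism $U\to\bigoplus_d\mathbb F_2[-p]$. The functor $Z\mapsto(Z\otimes Z)^{tG}$ is exact, so the $q_d$ jointly detect $\pi_1$. Each $q_d$ sends both paths to the constant path. This proves (ii).

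*Step 4: lifting.* Form the graded ring spectrum of homotopy pullbacks
$$P_p=E_p^{tG}\times_{F^{tG}}F^{hG}.$$
Let $\Phi_p$ be the fibre of $E_p\to F$. It is connective, with $\pi_0\Phi_p=2\pi_0E_p$. By the norm sequence, the multiplicative map $E_p^{hG}\to P_p$ has fibre $(\Phi_p)_{hG}$. Therefore
$$\pi_0P_p=\pi_0E_p^{hG}\big/\operatorname{tr}(2\pi_0E_p). \tag{12}$$

By (1), the triple $(\theta(w_a),h_a,f_a)$ is a point of $P_{p_a}$; the middle entry is the connecting path. Lift its class to $\tilde x_a\in\pi_0E_{p_a}^{hG}$.

By (i), the product of two such triples is
$$\big(\theta(w_aw_b),\ h_af_b+N(w_a)h_b,\ f_af_b\big).$$
No twist by $\tau$ appears, because $f_b$ is invariant and $N(w_a)$ carries an even power of $t$. By (ii), (2) and (3), the image of $\tilde x_a\tilde x_b-\sum_d\tilde x_d$ is then represented by
$$\Big(0,\ z_{ab},\ f_af_b+\sum_df_d\Big)\simeq\big(0,\ g_{ab},\ (1+\tau)g_{ab}\big).$$

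The last triple is the image of $g_{ab}$ under $F\to F_{hG}\to P_{p_a+p_b}$. So it is the image of the transfer of any lift of $g_{ab}$ to $\pi_0E_{p_a+p_b}$. By (12), we can choose such a lift $\tilde u_{ab}$ with
$$\tilde x_a\tilde x_b-\sum_d\tilde x_d=\operatorname{tr}(\tilde u_{ab}).$$
The element of $\pi_0E_{p_a}$ underlying $\tilde x_a$ reduces to $f_a$. Applying $E_p\to\Sigma^{2p}KU^X$ and (a) proves the proposition. ∎

## 7. Proofs of Theorems B and C

**Proof of Theorem B.** Take the classes $x_a$ of Proposition 5. By Step 2, the class $[f_a]\in\widehat H(F)$ is obtained by applying $\varphi$ to $w_a$, setting $t=1$, and using the inclusions $\Omega_I\subset S_I$. By (b) and the definition of $\kappa$,
$$\kappa c(x_a)=Sq[w_a].$$
So the additive map $Sq^{-1}\kappa c:W^*(X)\to\mathcal W^*$ sends $x_a$ to $[w_a]$. It is onto, and hence bijective by (9). It preserves degrees modulo 4. It is multiplicative because $x_ax_b=\sum_dx_d$ in $W^*(X)$.

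The subgroup $c(KO^{2i}(X))$ consists of self-conjugate classes and contains every $u+\bar u$. It is therefore determined by its image in $\widehat K^{2i}$. By (8), this group embeds in $\widehat H(K^0(X)/2)$. The description of $\operatorname{im}c$ follows. ∎

**Proof of Theorem C.** Denote the classes of Proposition 5 by $x_a^0$ and $u_{ab}^0$, and put $\xi_a^0=c(x_a^0)$. Applying $c$ to the product formula shows that $\xi^0_a,u^0_{ab}$ solve (4).

Let $\xi_a=\xi_a^0+2k_a$ and $u_{ab}=u^0_{ab}+2l_{ab}$ be any other lifts solving (4). Since $K^*(X)$ has no 2-torsion, $\bar k_a=k_a$. Put $x_a=x_a^0+r(k_a)$. Then $c(x_a)=\xi_a$, and
$$x_ax_b-\sum_dx_d=r(u_{ab}^0+s),\qquad s=k_a\xi_b^0+\xi_a^0k_b+2k_ak_b-\sum_dk_d .$$
Here $\bar s=s$. Applying $c$ and comparing with (4) gives $2s=2(l_{ab}+\bar l_{ab})$. Hence $s=l_{ab}+\bar l_{ab}$, so $r(s)=r(2l_{ab})$. This proves
$$x_ax_b=\sum_dx_d+r(u_{ab}).$$
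The other product formulas, and the module relations, follow from $x\,r(u)=r(c(x)u)$, from $r(\bar u)=r(u)$, and from the values $r(1)=2$, $r(v)=\eta^2$, $r(v^2)=\alpha$, $r(v^3)=0$.

It remains to show that the relations are complete. Let $P$ be the module that they present, and consider $P\to KO^*(X)$.

The quotient $KO^*(X)/\operatorname{im}r$ is killed by 2. By Lemma 4 and Theorem B, it is free on the $x_a$ over
$$KO^*/\operatorname{im}r=\mathbb F_2[\gamma^{\pm1},\eta]/(\eta^2).$$
The quotient of $P$ by the image of $K^*(X)$ has the same description. So $P\to KO^*(X)$ is onto, and every element of its kernel is represented by an element of $\ker r\subset K^*(X)$.

By the Bott sequence, $\ker r=v^{-1}\operatorname{im}c$. By the surjectivity just proved, this group is spanned by the elements
$$v^{-1}(u+\bar u)=v^{-1}u-\overline{v^{-1}u}\qquad\text{and}\qquad v^{-1}c(k)\,\xi_a\quad(k\in KO^*).$$
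Elements of the first kind vanish in $P$. Those of the second kind equal $r(v^{-1}c(k))\,x_a=0$ in $P$. Hence $P\cong KO^*(X)$. ∎

**Solving (4).** Start with any self-conjugate lifts $\xi_a$ and any lifts $u_{ab}$. The error in (4) has the form $2e_{ab}$, with $e_{ab}$ self-conjugate. Replacing $\xi_a$ by $\xi_a+2k_a$, with $k_a$ self-conjugate, changes the class of $e_{ab}$ in the finite $\mathbb F_2$-space $\widehat K^{2p_a+2p_b}$ by
$$k_a\xi_b+\xi_ak_b+\sum_dk_d .$$
Making all these classes vanish is a linear problem, which Theorem C shows to be solvable. Once $e_{ab}=l_{ab}+\bar l_{ab}$, replace $u_{ab}$ by $u_{ab}+2l_{ab}$.
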